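# Hard Spheres via Clique Truncation: Deterministic Approximation in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gibbs point processes, such as the hard-sphere model, describe interacting particles in continuous space. At low activity, their partition functions admit polynomial-time randomized approximations, but the known deterministic algorithms take quasi-polynomial time. We close this gap by giving a fully polynomial-time approximation scheme (FPTAS) whenever the partition function has no zeros near the interval between 0 and the given activity. The result applies to stable, piecewise Hölder pair potentials with polynomial decay, including the hard-sphere and Lennard-Jones potentials. Our approach adapts the clique truncation technique for abstract polymer models, with the size of a polymer measuring how many binary digits are spent on particle positions. It also yields a single-exponential algorithm for Mayer coefficients and a polynomial-time algorithm for the pressure.

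## 1 Introduction

Statistical physics describes a gas as a random set of points whose distribution is determined by the forces between particles. The simplest example, the hard-sphere model, is the system for which the Metropolis algorithm was introduced [10]. For spin systems on bounded-degree graphs, randomness often turns out to be unnecessary: in the absence of a phase transition, correlation decay [18] and interpolation [1, 14] approximate partition functions deterministically in polynomial time. Whether the same is possible in continuous space has remained open, even for hard spheres at a small fixed activity.

A *pair potential* is an even measurable function $\phi\colon \mathbb R^d\to\mathbb R\cup\{\infty\}$. The *energy* of $x=(x_1,\dots,x_k)$ is $H(x)=\sum_{u<v}\phi(x_u-x_v)$. For $c\in\mathbb Z^d$, we call $Q_c=c+[0,1)^d$ a *cell* and identify it with $c$. A *region* $\Lambda$ is a finite set of cells, identified with their union, and $N$ denotes its volume. The *partition function* at *activity* $z$ is
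$$Z_\Lambda(z)=\sum_{k\ge0}\frac{z^k}{k!}\int_{\Lambda^k}e^{-H(x)}\,dx .$$
The hard-sphere model is the case where $\phi(y)=\infty$ if $y$ has Euclidean norm less than a fixed $r$, and $\phi(y)=0$ otherwise. We write $C_\phi=\int(1-e^{-|\phi(y)|})\,dy$, which for hard spheres is the volume of a ball of radius $r$.

For fixed $\phi$ and $\lambda>0$, we seek deterministic polynomial-time algorithms for two tasks.

1. Given $\Lambda$ and $\varepsilon$, return $\widetilde Z$ with $(1-\varepsilon)Z_\Lambda(\lambda)\le\widetilde Z\le(1+\varepsilon)Z_\Lambda(\lambda)$.
2. Given $\varepsilon$, compute the *pressure* $p(\lambda)=\lim_{L\to\infty}L^{-d}\ln Z_{[0,L)^d}(\lambda)$ with additive error $\varepsilon$.

### 1.1 Known Algorithmic Results

There are three main approaches to the first task.

**(i) Markov Chain Monte Carlo.** Polynomial-time randomized algorithms are known for $\lambda<e/C_\phi$, first for hard spheres [7] and then for repulsive potentials, that is, $\phi\ge0$ [5, 13]. For finite-range repulsive potentials, $C_\phi$ can be replaced by the potential-weighted connective constant $\Delta_\phi\le C_\phi$ [12, 13].

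**(ii) Discretization.** Friedrich, Göbel, Katzmann, Krejca, and Pappik [4] replace a point process with hard constraints by a hard-core model on a fine grid, to which Weitz's algorithm [18] applies. The degree of the grid graph is polynomial in $N/\varepsilon$, so this deterministic algorithm runs in quasi-polynomial time.

**(iii) Interpolation.** The work closest to ours is by Jenssen, Michelen, and Ravichandran [9]. They assume that $Z_\Lambda$ has no zeros near $[0,\lambda]$, approximate the first $O(\log(N/\varepsilon))$ Taylor coefficients of $\log Z_\Lambda$, and apply Barvinok's method [1]. This covers a broad class of stable potentials, again in quasi-polynomial time.

**The Common Bottleneck.** Both deterministic methods examine $k=\Theta(\log(N/\varepsilon))$ particles at once and need inverse-polynomial accuracy. A grid of this accuracy spends $\Omega(\log(N/\varepsilon))$ binary digits on each particle. A polynomial-time enumeration can afford only $O(\log(N/\varepsilon))$ digits for all particles together. To the best of our knowledge, no FPTAS was known for hard spheres in dimension $d\ge2$ at any fixed $\lambda>0$.

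### 1.2 Our Results

Let $\|\cdot\|$ denote the maximum norm. We consider the following potentials.

**Condition 1 (Admissibility).** A pair potential $\phi$ is *admissible* if there are constants $A\ge1$, $B\ge0$, and $\alpha\in(0,1]$ such that, with $\kappa(y)=(1+\|y\|)^{-d-\alpha}$, the following hold.

- **(a) Stability.** For all $k$ and all $x\in(\mathbb R^d)^k$, we have $H(x)\ge-Bk$.
- **(b) Decay.** If $\|y\|>A$, then $|\phi(y)|\le A\kappa(y)$.
- **(c) Regularity.** For each $\delta\in(0,1]$, there is a measurable set $E_\delta\subseteq[-A,A]^d$ of volume at most $A\delta^\alpha$ with the following property. If $y\notin E_\delta$ and $\|y'-y\|\le\delta$, then either $\phi(y)=\phi(y')=\infty$, or both values are finite and $|\phi(y')-\phi(y)|\le A\delta^\alpha\kappa(y)$.
- **(d) Computability.** For rational $y$, the value $e^{-\phi(y)}$ can be computed with additive error $2^{-t}$ in time polynomial in $t$ and the encoding length of $y$.

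The exceptional set $E_\delta$ allows for hard cores, jumps, and singularities. The hard-sphere, Strauss, square-well, and Lennard-Jones potentials are admissible (Appendix D). Our main result is the following.

**Theorem 2.** *Let $\phi$ be admissible, and let $\lambda,\rho>0$ be fixed rationals. There is a deterministic algorithm with running time $\mathrm{poly}(N/\varepsilon)$ that does the following. Given $\varepsilon\in(0,1]$ and a region $\Lambda$ such that $Z_\Lambda$ has no complex zero at distance less than $\rho$ from $[0,\lambda]$, it returns $\widetilde Z$ with*
$$(1-\varepsilon)Z_\Lambda(\lambda)\le\widetilde Z\le(1+\varepsilon)Z_\Lambda(\lambda).$$

Known zero-free regions make this statement unconditional.

**Corollary 3.** *Let $\phi$ be admissible, and let $\lambda>0$ be rational. There is an FPTAS for $Z_\Lambda(\lambda)$ if*

- *(a) $\phi\ge0$ and $\lambda<e/C_\phi$, or*
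- *(b) $\lambda<1/(e^{B+1}C_\phi)$.*

Since Theorem 2 needs only zero-freeness, any larger zero-free region carries over. This includes the range $\lambda<e/\Delta_\phi$ from [12], which is the one used in [9]. Table 1 summarizes the improvements. The regularity hypotheses of [9] are phrased differently from ours, and we do not claim that either class of potentials contains the other. The exponent of our running time depends on $d$, $\phi$, $\lambda$, and $\rho$, and we do not optimize it.

**Table 1.** Deterministic running times for approximating $Z_\Lambda(\lambda)$.

| Model | Activity | Previous time | New time |
|---|---|---|---|
| Hard spheres | $\lambda<e/C_\phi$ | quasi-polynomial [4, 9] | polynomial |
| Strauss process | $\lambda<e/C_\phi$ | quasi-polynomial [9] | polynomial |
| Square well | $\lambda<1/(e^{B+1}C_\phi)$ | quasi-polynomial [9] | polynomial |
| Lennard-Jones, $d=3$ | $\lambda<1/(e^{B+1}C_\phi)$ | no polynomial bound known to us | polynomial |

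We also obtain algorithms in infinite volume. Let $\ell_k(\Lambda)$ be the coefficient of $z^k$ in the Taylor series of $\log Z_\Lambda$ at 0. The $k$-th *Mayer coefficient* is $b_k=\lim_{L\to\infty}L^{-d}\ell_k([0,L)^d)$.

**Theorem 4.** *Let $\phi$ be admissible. Then $b_k$ can be computed deterministically with additive error $\varepsilon$ in time $\mathrm{poly}(2^k/\varepsilon)$. If the hypothesis of Theorem 2 holds for all cubes $[0,L)^d$, then $p(\lambda)$ can be computed deterministically with additive error $\varepsilon$ in time $\mathrm{poly}(1/\varepsilon)$.*

Our starting point is the treatment of abstract polymer models by Friedrich, Göbel, Krejca, and Pappik [6]. They cover exponentially many polymers with few cliques and treat each clique as a unit. They then *truncate* each clique according to a size function. If the weight decays exponentially in the size, while the cost of enumeration grows at most exponentially, then polynomially many polymers suffice.

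In our setting, cells take the role of cliques. For hard spheres, a sufficiently small cell is literally a clique, as it holds at most one center. For general potentials, a cell holding $n$ particles carries a factor $1/n!$, which serves the same purpose. We truncate twice: once by the number of digits that describe a set of cells, and once by the number of digits that describe positions inside the cells.

The second truncation is the main step. It uses the tensor-product telescoping of sparse grids [2, 17]. The usual analysis of sparse grids assumes bounded mixed derivatives, whereas our integrands are discontinuous and involve all pairs of particles. We prove that their mixed differences nevertheless decay exponentially in the total number of digits, with a prefactor that is only single-exponential in the number of particles.

### 1.3 Outline

Section 2 collects notation and known results. Section 3 introduces the truncation of precision, and Section 4 the truncation of sets of cells. Section 5 combines them into our algorithms. The proofs are given in the appendix.

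## 2 Preliminaries

Let $\mathbb N=\{0,1,\dots\}$ and $[k]=\{1,\dots,k\}$. Throughout, $\phi$ is admissible. Decreasing $\alpha$ preserves Condition 1, so we assume that $1/\alpha$ is an integer. The letter $C$ denotes a constant that depends only on $d,A,B,\alpha$ and, in Section 5, on $\lambda,\rho$. Its value may change between occurrences. Running times suppress a factor polynomial in the encoding length of the cell coordinates.

### 2.1 Mayer Series

By stability, $Z_\Lambda$ is entire and $|Z_\Lambda(z)|\le\exp(e^B|z|N)$. Mayer's formula [16, Chapter 4] states that
$$\ell_k(\Lambda)=\frac1{k!}\int_{\Lambda^k}U(x)\,dx,\qquad U(x)=\sum_{G}\prod_{uv\in G}\bigl(e^{-\phi(x_u-x_v)}-1\bigr),\tag{1}$$
where $G$ ranges over the connected graphs on $[k]$. We use two published results.

**Theorem 5 (Procacci and Yuhjtman [15]).** *If $\phi$ satisfies Condition 1(a), then for all $x\in(\mathbb R^d)^k$,*
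$$|U(x)|\le e^{Bk}\sum_\tau\prod_{uv\in\tau}\bigl(1-e^{-|\phi(x_u-x_v)|}\bigr),$$
*where $\tau$ ranges over the trees on $[k]$.*

**Theorem 6 (Michelen and Perkins [11]).** *Let $\phi\ge0$ with $C_\phi<\infty$, and let $0<\lambda<e/C_\phi$. There is a $\rho>0$ such that, for every bounded measurable $\Lambda$, the function $Z_\Lambda$ has no zero at distance less than $\rho$ from $[0,\lambda]$.*

### 2.2 Clique Truncation

We use the clique truncation condition of [6] with an exponential function, and we allow weights of either sign.

**Definition 7.** A countable family of objects $\gamma$ with real weights $w_\gamma$ and sizes $s(\gamma)\in\mathbb N$ satisfies the *truncation condition* with rate $\eta>0$ and bound $M$ if
$$\sum_\gamma2^{\eta s(\gamma)}|w_\gamma|\le M .$$

As in [6], this immediately implies that, for all $J\in\mathbb N$,
$$\sum_{\gamma\colon s(\gamma)>J}|w_\gamma|\le M2^{-\eta J}.\tag{2}$$

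## 3 Truncation of Precision

Fix cells $c_1,\dots,c_k$, with repetitions allowed, and let $n_c$ be the number of indices $v$ with $c_v=c$. The set $Q=Q_{c_1}\times\dots\times Q_{c_k}$ has volume 1. In this section we approximate
$$I(c_1,\dots,c_k)=\frac1{\prod_cn_c!}\int_Qe^{-H(x)}\,dx .$$

For $i\in\mathbb N$, let $\pi_iy=2^{-i}\lfloor2^iy\rfloor$, applied coordinatewise. This *rounding to level $i$* keeps a point in its cell. Each particle receives its own level, and particles in crowded cells start at a higher one.

**Definition 8 (Profiles).** The *base level* of particle $v$ is
$$j_v^0=\lceil(2/\alpha)\log_2n_{c_v}\rceil .$$
A *profile* is a vector $j\in\mathbb N^k$ with $j_v\ge j^0_v$ for all $v$. Its *size* is $s(j)=\sum_vj_v$. A particle is *active* if $j_v>j_v^0$, and $\mathcal A(j)$ is the set of active particles. Let
$$F_j(x)=e^{-H(\pi_{j_1}x_1,\dots,\pi_{j_k}x_k)},\qquad D_j=\sum_{T\subseteq\mathcal A(j)}(-1)^{|T|}F_{j-\mathbf 1_T},$$
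where $\mathbf 1_T$ is the indicator vector of $T$. The *weight* of $j$ is
$$w_j=\frac1{\prod_cn_c!}\int_QD_j(x)\,dx .$$

The following estimate is central to our analysis.

**Lemma 9.** *Every profile satisfies $|w_j|\le C^k\,2^{-\alpha s(j)/8}$.*

The decay has three sources. Refining a particle away from all singularities barely changes the energy. Lying close to a singularity is a rare event. Finally, the factorials pay for the base levels.

**Lemma 10.** *The profiles satisfy the truncation condition with rate $\alpha/16$ and bound $C^k$. Moreover, $\sum_jw_j=I(c_1,\dots,c_k)$.*

The weight of a profile of size $s$ is a sum of $2^{O(s+k)}$ explicit terms. This yields the main result of this section.

**Theorem 11.** *The value $I(c_1,\dots,c_k)$ can be computed deterministically with additive error $\varepsilon$ in time $\mathrm{poly}(2^k/\varepsilon)$.*

## 4 Truncation of Cell Polymers

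It is tempting to apply the same method directly to (1). However, $k$ points in one cell can have $|U(x)|=(k-1)!$, which cancels the factorial that pays for the base levels. We therefore integrate only Boltzmann factors, and we take logarithms at the level of whole cells. The resulting inclusion–exclusion is in the spirit of the finite lattice method [3] and of the algorithms in [8, 14].

**Definition 12 (Cell Polymers).** A *cell polymer* is a finite nonempty set $S\subset\mathbb Z^d$. The *clique* of a cell $c$ consists of all cell polymers containing $c$.

- The weight $w_k(S)$ is $1/k!$ times the integral of $U$ over those $x\in(\mathbb R^d)^k$ whose set of occupied cells is exactly $S$.
- The size $s(S)$ is the minimum total length of a spanning tree on $S$, where an edge $cc'$ has length $\lceil\log_2(1+\|c-c'\|)\rceil$.

Note that $w_k(S)=0$ if $|S|>k$. By (1) and Möbius inversion,
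$$\ell_k(\Lambda)=\sum_{\emptyset\ne S\subseteq\Lambda}w_k(S),\qquad w_k(S)=\sum_{\emptyset\neq S'\subseteq S}(-1)^{|S\setminus S'|}\ell_k(S').\tag{3}$$

Lengths are logarithmic in the distance, so polynomial decay of $\phi$ becomes exponential decay in the size.

**Lemma 13.** *For every $k\ge1$, each clique satisfies the truncation condition for the weights $w_k$, with rate $\alpha/2$ and bound $C^k$.*

**Lemma 14.** *For $J\ge1$, the polymers of size at most $J$ in a given clique can be listed in time $2^{O(J)}$.*

**Lemma 15.** *The weight $w_k(S)$ can be computed deterministically with additive error $\varepsilon$ in time $\mathrm{poly}(2^k/\varepsilon)$.*

Together, these lemmas give the Taylor coefficients.

**Corollary 16.** *The coefficient $\ell_k(\Lambda)$ can be computed deterministically with additive error $\varepsilon$ in time $\mathrm{poly}(2^kN/\varepsilon)$.*

## 5 Algorithmic Results

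It remains to pass from the coefficients at 0 to the value at $\lambda$. We use Barvinok's interpolation [1], as is done in [9]. We need a version that tracks how errors in the coefficients propagate.

**Lemma 17.** *Fix rationals $\lambda,\rho>0$. There are a constant $\beta>1$ and rationals $t_{m,k}$ for $1\le k\le m$, computable in time $\mathrm{poly}(m)$ and satisfying $|t_{m,k}|\le C^k$, with the following property. If $Z_\Lambda$ has no zero at distance less than $\rho$ from $[0,\lambda]$, then*
$$\Bigl|\ln Z_\Lambda(\lambda)-\sum_{k=1}^mt_{m,k}\,\ell_k(\Lambda)\Bigr|\le CN\beta^{-m}.$$

In the following algorithm, $C\ge1$ is a constant for which both bounds of Lemma 17 hold.

> **Algorithm 1: Deterministic approximation of $Z_\Lambda(\lambda)$**
>
> 1. Choose $m=O(\log(2N/\varepsilon))$ with $m\geq 1$ and $CN\beta^{-m}\le\varepsilon/8$.
> 2. For each $k\in[m]$, use Corollary 16 to compute $\widetilde\ell_k$ with $|\widetilde\ell_k-\ell_k(\Lambda)|\le\varepsilon/(8mC^m)$.
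> 3. Return $\exp\bigl(\sum_{k\le m}t_{m,k}\widetilde\ell_k\bigr)$, evaluated with relative error at most $\varepsilon/8$.

Appendix C shows that this algorithm has the properties claimed in Theorem 2, and it derives Corollary 3 and Theorem 4.

## A Appendix: Truncation of Precision

### Proof of Lemma 9

Fix a profile $j$ and write $\mathcal A=\mathcal A(j)$. The *available levels* of particle $u$ are $j_u$ and, if $u$ is active, also $j_u-1$. For $v\in\mathcal A$, let $\delta_v=2^{1-j_v}\le1$. Both available roundings of $x_v$ lie within distance $\delta_v$ of $x_v$. Further, let
$$\kappa_{uv}=\kappa(c_u-c_v),\qquad K_v=\sum_{u\in[k]}\kappa_{uv}.$$

*Bounding the effect of crowded cells.* For $v\in\mathcal A$, we have $\delta_v\le2^{-j_v^0}\le n_{c_v}^{-2/\alpha}$. Hence the values $\delta_v^{\alpha/2}$ of the active particles in any one cell sum to at most 1. As $\kappa$ is summable over $\mathbb Z^d$, we obtain
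$$\sum_{v\in\mathcal A}\delta_v^{\alpha/2}K_v\le\sum_{u\in[k]}\sum_{c\in\mathbb Z^d}\kappa(c_u-c)\le Ck.\tag{4}$$

*Rough and smooth particles.* Let $x\in Q$ and $v\in\mathcal A$. A particle $u\ne v$ is a *witness* for $v$ if $x_v-\pi_ix_u\in E_{\delta_v}$ for some available level $i$ of $u$. We call $v$ *rough* if it has a witness, and *smooth* otherwise. Let $R(x)$ and $M(x)$ be the sets of rough and smooth particles. They partition $\mathcal A$.

Let $v$ be smooth, let $u\ne v$, and let $i$ be an available level of $u$. Put $y=x_v-\pi_ix_u$. Since $\|y-(c_v-c_u)\|\le1$, we have $\kappa(y)\le C\kappa_{uv}$. By Condition 1(c), the two terms in the following difference are either both infinite, or both finite with
$$\bigl|\phi(\pi_{j_v}x_v-\pi_ix_u)-\phi(\pi_{j_v-1}x_v-\pi_ix_u)\bigr|\le C\delta_v^\alpha\kappa_{uv}.\tag{5}$$

*The gain from smooth particles.* We claim that, for every $x\in Q$,
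$$|D_j(x)|\le C^k\prod_{v\in M(x)}\delta_v^{\alpha/4}.\tag{6}$$

Write $M=M(x)$, and fix an available level for each rough particle. There are at most $2^k$ such choices. For $\sigma\in\{0,1\}^M$, let $h(\sigma)$ be the energy of the rounded configuration in which each $v\in M$ has level $j_v-\sigma_v$. It suffices to bound
$$\Sigma=\sum_{\sigma\in\{0,1\}^M}(-1)^{\sum_v\sigma_v}e^{-h(\sigma)}$$
by the right-hand side of (6).

Changing the level of a smooth particle does not affect which pair terms are infinite. Thus, if $h(0)=\infty$, then $\Sigma=0$. Otherwise, all pair terms are finite for all $\sigma$. Each pair term depends on at most two coordinates of $\sigma$, so
$$h(\sigma)=h(0)+\sum_{v\in M}p_v\sigma_v+\sum_{u,v\in M,\ u<v}p_{uv}\sigma_u\sigma_v .$$
By (5), we have $|p_v|\le C\delta_v^\alpha K_v$. The coefficient $p_{uv}$ is the second difference of a single pair term, and (5) applies to either of its particles. Hence
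$$|p_{uv}|\le C\min(\delta_u,\delta_v)^\alpha\kappa_{uv}.$$

We extend $h$ to $\mathbb C^M$ as this polynomial. On the polydisc given by $|\sigma_v|\le2\delta_v^{-\alpha/4}$ for all $v\in M$, inequality (4) yields
$$|h(\sigma)-h(0)|\le C\sum_{v\in M}\delta_v^{3\alpha/4}K_v+C\sum_{u,v\in M,\ u<v}\min(\delta_u,\delta_v)^{\alpha/2}\kappa_{uv}\le Ck .$$
Since $h(0)$ is the energy of an actual configuration, stability gives $h(0)\ge-Bk$. Therefore $|e^{-h}|\le C^k$ on the polydisc.

Up to sign, $\Sigma$ is the integral over $[0,1]^M$ of the mixed derivative $\bigl(\prod_{v\in M}\partial_v\bigr)e^{-h}$. Around each point of $[0,1]^M$, the polydisc with radii $\delta_v^{-\alpha/4}$ lies inside the one above. Cauchy's estimate now gives $|\Sigma|\le C^k\prod_{v\in M}\delta_v^{\alpha/4}$, which proves (6).

*The gain from rough particles.* We claim that, for every $R\subseteq\mathcal A$,
$$\mathrm{vol}\{x\in Q\colon R(x)=R\}\le C^k\prod_{v\in R}\delta_v^{\alpha/8}.\tag{7}$$

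Let $R(x)=R$, and choose a witness $u(v)$ for each $v\in R$. For a uniformly random set $Y\subseteq[k]$, let
$$R'=\{v\in R\cap Y\colon u(v)\notin Y\}.$$
Each $v\in R$ belongs to $R'$ with probability $1/4$. Taking the expectation of $\sum_{v\in R'}\ln(1/\delta_v)$ shows that there is a set $R'\subseteq R$ such that

1. $\prod_{v\in R'}\delta_v\le\prod_{v\in R}\delta_v^{1/4}$, and
2. every $v\in R'$ has a witness outside $R'$.

Now fix a set $R'\subseteq R$ with the first property. We bound the probability of the second property for $x$ uniform in $Q$. Condition on the positions of all particles outside $R'$. The events that $v$ has a witness outside $R'$ are then independent over $v\in R'$.

A given $u\notin R'$ is a witness for $v$ with probability at most $2A\delta_v^\alpha$. It can be a witness only if $\|c_u-c_v\|\le A+1$, and in that case $\kappa_{uv}\ge1/C$. Hence the event for $v$ has probability at most $C\delta_v^\alpha K_v$. Using $t\le e^t$, the first property, and (4), we get
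$$\prod_{v\in R'}C\delta_v^\alpha K_v\le\Bigl(\prod_{v\in R'}\delta_v^{\alpha/2}\Bigr)\exp\Bigl(C\sum_{v\in R'}\delta_v^{\alpha/2}K_v\Bigr)\le C^k\prod_{v\in R}\delta_v^{\alpha/8}.$$
A union bound over the at most $2^k$ sets $R'$ proves (7).

*Combining the bounds.* Summing over the possible sets $R(x)$ and applying (6) and (7), we obtain
$$\int_Q|D_j(x)|\,dx\le C^k\prod_{v\in\mathcal A}\delta_v^{\alpha/8}\le C^k\,2^{-(\alpha/8)\sum_{v\in\mathcal A}j_v}.$$
Moreover, $\sum_vj_v^0\le k+(2/\alpha)\sum_cn_c\log_2n_c$. Together with $n!\ge(n/e)^n$, this gives
$$\frac1{\prod_cn_c!}\le C^k\,2^{-(\alpha/2)\sum_vj_v^0}.$$
The lemma follows, because $s(j)\le\sum_{v\in\mathcal A}j_v+\sum_vj_v^0$. ∎

### Proof of Lemma 10

By Lemma 9,
$$\sum_j2^{\alpha s(j)/16}|w_j|\le C^k\Bigl(\sum_{i\ge0}2^{-\alpha i/16}\Bigr)^k\le C^k .$$
This is the truncation condition. In particular, $\sum_jw_j$ converges absolutely.

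For $L\ge\max_vj_v^0$, telescoping in each coordinate gives
$$\sum_{j\colon j_v^0\le j_v\le L\text{ for all }v}D_j=F_{(L,\dots,L)}.$$
Rounding to level $L$ changes each difference $x_u-x_v$ by at most $2^{-L}$. The volumes of the sets $E_{2^{-L}}$ are summable over $L$. By the Borel–Cantelli lemma, for almost every $x\in Q$, each difference $x_u-x_v$ lies in only finitely many of these sets. For such $x$, Condition 1(c) implies $F_{(L,\dots,L)}(x)\to e^{-H(x)}$.

Stability bounds all these functions by $e^{Bk}$, so dominated convergence concludes the proof. ∎

### Proof of Theorem 11

By Lemma 10 and (2), there is a $J=O(k+\log(1/\varepsilon))$ such that the profiles of size greater than $J$ contribute at most $\varepsilon/2$. At most $\binom{J+k}{k}\le2^{J+k}$ profiles remain.

Each remaining $D_j$ is a signed sum of at most $2^k$ functions $F_{j'}$ with $s(j')\le J$. The integral of $F_{j'}$ over $Q$ is exactly the average of $e^{-H}$ over $2^{ds(j')}\le2^{dJ}$ dyadic configurations.

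Each value of $e^{-H}$ is a product of fewer than $k^2$ factors. These lie in $[0,e^{2B}]$, by stability for two particles. Evaluating each factor to $O(k^2+J+\log(1/\varepsilon))$ binary digits keeps the total numerical error below $\varepsilon/2$. By Condition 1(d), the running time is $2^{O(J+k)}\,\mathrm{poly}(k,\log(2/\varepsilon))=\mathrm{poly}(2^k/\varepsilon)$. ∎

## B Appendix: Truncation of Cell Polymers

### Proof of Lemma 13

Let $x$ have $S$ as its set of occupied cells, and let $\tau$ be any tree on $[k]$. Mapping each point to its cell turns $\tau$ into a connected graph on $S$. The cells of $x_u$ and $x_v$ are at distance at most $\|x_u-x_v\|+1$, so
$$s(S)\le\sum_{uv\in\tau}\log_2\bigl(4+2\|x_u-x_v\|\bigr).$$

Let $f(y)=(1-e^{-|\phi(y)|})(4+2\|y\|)^{\alpha/2}$. This function is integrable by Condition 1(b). If $c\in S$, then at least one of the $k$ points lies in $Q_c$. Theorem 5 therefore gives
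$$\sum_{S\ni c}2^{\alpha s(S)/2}|w_k(S)|\le\frac{e^{Bk}}{k!}\sum_{\tau}\sum_{i\in[k]}\int_{x_i\in Q_c}\prod_{uv\in\tau}f(x_u-x_v)\,dx .$$
Integrating out leaves shows that each integral equals $(\int f)^{k-1}$. There are $k^{k-2}$ trees, and $k^{k-1}/k!\le e^k$. Hence the sum is at most $C^k$. ∎

### Proof of Lemma 14

Let $S\ni c$ have size at most $J$. Traverse a minimum spanning tree of $S$ from $c$, using each edge twice. An edge of length $l\ge1$ is a vector whose $d$ coordinates have absolute value less than $2^l$, so it has a self-delimiting encoding with $O(l)$ bits. Thus $S$ is determined by a string of $O(J)$ bits.

We enumerate all such strings, decode them, and compute the size of each resulting set. We then discard duplicates and sets of size greater than $J$. ∎

### Proof of Lemma 15

We may assume $|S|\le k$. By (3), it suffices to compute $\ell_k(S')$ with error $2^{-k}\varepsilon$ for every nonempty $S'\subseteq S$.

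Write $Z_{S'}(z)=1+\sum_{i\ge1}a_iz^i$. Sorting the particles by cell shows that $a_i$ is the sum of $I(c_1,\dots,c_i)$ over all multisets of $i$ cells from $S'$. For $i\le k$, there are at most $4^k$ such multisets. By Theorem 11, we can compute dyadic rationals $\widetilde a_1,\dots,\widetilde a_k$ with $|\widetilde a_i-a_i|\le\varepsilon'$ in time $\mathrm{poly}(2^k/\varepsilon')$.

From these, we compute the coefficients $\widetilde\ell_i$ of $\log(1+\sum_{i\le k}\widetilde a_iz^i)$ in exact arithmetic, using
$$i\,\widetilde\ell_i=i\,\widetilde a_i-\sum_{h=1}^{i-1}h\,\widetilde\ell_h\,\widetilde a_{i-h}.$$

It remains to show that this step amplifies the error by only a single-exponential factor. By (3) and Lemma 13, there is a constant $C_0\ge1$ with $|\ell_i(S')|\le|S'|\,C_0^i$ for all $i\geq 1$. Let $z_0=1/(2C_0)$. On the disc $|z|\le z_0$, the series of $\log Z_{S'}$ converges and has modulus at most $|S'|\le k$. Hence $|Z_{S'}(z)|\ge e^{-k}$ on this disc.

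The polynomial $P(z)=\sum_{i=1}^k(\widetilde a_i-a_i)z^i$ satisfies $|P(z)|\le\varepsilon'$ on the same disc. If $\varepsilon'e^k\le1/2$, then
$$\bigl|\log\bigl(1+P(z)/Z_{S'}(z)\bigr)\bigr|\le2\varepsilon'e^k .$$
The coefficient of $z^k$ in this logarithm is $\widetilde\ell_k-\ell_k(S')$. By Cauchy's estimate, its modulus is at most $2\varepsilon'e^kz_0^{-k}$. Choosing $\varepsilon'=\varepsilon/C^k$ for a sufficiently large $C$ concludes the proof. ∎

### Proof of Corollary 16

The $N$ cliques of the cells of $\Lambda$ cover all polymers $S\subseteq\Lambda$. By Lemma 13 and (2), omitting the polymers of size greater than $J$ changes the first sum in (3) by at most $NC^k2^{-\alpha J/2}$. This is at most $\varepsilon/2$ for some $J=O(k+\log(N/\varepsilon))$.

We list the remaining polymers $S\subseteq\Lambda$, each once, using Lemma 14. Their number $T$ is at most $N2^{O(J)}$. By Lemma 15, we compute each weight with error $\varepsilon/(2T)$, and we return the sum. ∎

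## C Appendix: Algorithmic Results

### Proof of Lemma 17

Let $\mathcal N$ be the open $\rho$-neighborhood of $[0,\lambda]$. For $\vartheta\in(0,1)$, let
$$\psi_0(u)=\lambda\,\frac{\log(1-\vartheta u)}{\ln(1-\vartheta)}.$$
For $|u|\le1$, the numerator has real part in $[\ln(1-\vartheta),\ln2]$ and imaginary part of modulus at most $\pi/2$. Thus, for $\vartheta$ close to 1, the function $\psi_0$ maps the closed unit disc into $\mathcal N$. By compactness, it also maps a closed disc of some radius $\beta\in(1,1/\vartheta)$ into $\mathcal N$.

We approximate $\psi_0$ uniformly on this disc by a polynomial with rational coefficients and no constant term, and we adjust the linear term. This gives a fixed rational polynomial $\psi$ with $\psi(0)=0$ and $\psi(1)=\lambda$ that maps the same disc into $\mathcal N$.

The set $\mathcal N$ is convex and contains no zero of $Z_\Lambda$. Hence $\log Z_\Lambda$ has a holomorphic branch on $\mathcal N$ that is real on $[0,\lambda]$. Let
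$$g(u)=\log Z_\Lambda(\psi(u))=\sum_{i\ge1}g_iu^i .$$
By stability, $\operatorname{Re}g(u)\le e^B(\lambda+\rho)N$ for $|u|\le\beta$. Since $g(0)=0$, Carathéodory's coefficient inequality gives $|g_i|\le2e^B(\lambda+\rho)N\beta^{-i}$. Consequently,
$$\Bigl|\ln Z_\Lambda(\lambda)-\sum_{i=1}^mg_i\Bigr|\le CN\beta^{-m}.$$

Let $t_{m,k}$ be the sum of the coefficients of $u^1,\dots,u^m$ in $\psi(u)^k$. Since $\psi(0)=0$, we have $\sum_{i\le m}g_i=\sum_{k\le m}t_{m,k}\ell_k(\Lambda)$. Finally, $|t_{m,k}|$ is at most the $k$-th power of the sum of the absolute values of the coefficients of $\psi$. ∎

### Proof of Theorem 2

By Lemma 17, the exponent in step 3 of Algorithm 1 differs from $\ln Z_\Lambda(\lambda)$ by at most $\varepsilon/4$. The output therefore lies between $(1-\varepsilon/8)e^{-\varepsilon/4}Z_\Lambda(\lambda)$ and $(1+\varepsilon/8)e^{\varepsilon/4}Z_\Lambda(\lambda)$. For $\varepsilon\le1$, this is the required accuracy.

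Since $m=O(\log(2N/\varepsilon))$, both $2^m$ and $C^m$ are polynomial in $N/\varepsilon$. By Corollary 16, so is the running time. ∎

### Proof of Corollary 3

In case (a), Theorem 6 supplies the hypothesis of Theorem 2 for all regions.

In case (b), equation (1) and Theorem 5 give
$$|\ell_k(\Lambda)|\le Ne^{Bk}\,\frac{k^{k-2}}{k!}\,C_\phi^{k-1}.$$
The series of $\log Z_\Lambda$ thus converges for $|z|<1/(e^{B+1}C_\phi)$, so $Z_\Lambda$ has no zero in this disc. The disc contains a neighborhood of $[0,\lambda]$ that does not depend on $\Lambda$. ∎

### Proof of Theorem 4

By (3),
$$\ell_k(\Lambda)=\sum_{c\in\Lambda}\ \sum_{S\subseteq\Lambda,\ S\ni c}\frac{w_k(S)}{|S|}.$$
The weights are translation invariant and, by Lemma 13, absolutely summable over each clique. Dividing by $L^d$ for $\Lambda=[0,L)^d$ and letting $L\to\infty$ gives
$$b_k=\sum_{S\ni0}\frac{w_k(S)}{|S|}.$$
By Lemma 13 and (2), we may truncate this sum at size $O(k+\log(1/\varepsilon))$. Lemmas 14 and 15 then evaluate it in time $\mathrm{poly}(2^k/\varepsilon)$.

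For the pressure, divide the inequality of Lemma 17 by $N=L^d$ and let $L\to\infty$. Every limit point of $L^{-d}\ln Z_{[0,L)^d}(\lambda)$ lies within $C\beta^{-m}$ of $\sum_{k\le m}t_{m,k}b_k$. As this holds for all $m$, the limit $p(\lambda)$ exists and satisfies the same bound. It remains to choose $m=O(\log(2/\varepsilon))$ and to compute each $b_k$ with error $\varepsilon/(2mC^m)$. ∎

## D Appendix: Hard Spheres and Other Admissible Potentials

We verify Condition 1 for the models in Table 1, with rational parameters. Let $|y|$ denote the Euclidean norm.

**Step Potentials.** Let $\phi$ be constant on each of finitely many concentric annuli that partition a ball around the origin, and zero outside that ball. Assume that $\phi\ge0$, or that $\phi=\infty$ on a smaller ball around the origin. This includes the hard-sphere, Strauss, and square-well potentials.

Stability is immediate if $\phi\ge0$. If there is a hard core, then each particle in a configuration of finite energy interacts with boundedly many others, which again gives stability. Conditions (b) and (d) are clear.

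For (c), let $E_\delta$ consist of the points within Euclidean distance $\sqrt d\,\delta$ of one of the bounding spheres. This set has volume $O(\delta)$. If $y\notin E_\delta$ and $\|y'-y\|\le\delta$, then $\phi(y')=\phi(y)$. Hence the condition holds with $\alpha=1$.

**The Lennard-Jones Potential.** Let $d=3$ and $\phi(y)=a|y|^{-12}-b|y|^{-6}$ with $a,b>0$ and $\phi(0)=\infty$. Its stability is classical [16, Section 3.2]. Conditions (b) and (d) are again clear.

For (c), let $\alpha=1/26$ and $E_\delta=\{y\colon\|y\|\le2\delta^{1/26}\}$, which has volume $O(\delta^\alpha)$. If $y\notin E_\delta$ and $\|y'-y\|\le\delta$, then every point on the segment from $y$ to $y'$ has norm at least $\|y\|/2$. Therefore
$$|\phi(y')-\phi(y)|=O\bigl(\delta\,(\|y\|^{-13}+\|y\|^{-7})\bigr).$$
For $\|y\|\le1$, this is $O(\delta^{1/2})$, and for $\|y\|>1$, it is $O(\delta\|y\|^{-7})$. In both cases it is $O(\delta^\alpha\kappa(y))$, as required.
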